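# Sharp volume bounds for hyperkähler manifolds of type $A_\infty$, and the volume of balls in all hypertoric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori showed that a hyperkähler manifold of type $A_\infty$ has volume growth comparable to an explicit function $r^2\tau^{-1}(r^2)$. We prove that the optimal constants are $\pi^2/2$ and $8\pi^2/3$, and that around a fixed point they hold at every radius. We also prove a distance inequality that Hattori left open. We then estimate the volume of every ball in every complete hypertoric $4n$-manifold up to a factor $C^n$, with $C$ absolute, and determine all growth functions that occur.

## 1. Introduction

### 1.1 Setting

A *hypertoric manifold* is a complete connected hyperkähler manifold $M^{4n}$ with an effective tri-Hamiltonian action of $T=\mathbb R^n/2\pi\mathbb Z^n$. These were classified by Bielawski [B] in finite topological type, by Swann [S] for $n=1$, and by Dancer and Swann [DS, Theorem 12] in general. We use the classification in the following form, normalised as in [H].

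The moment map $\mu$ induces a homeomorphism from $M/T$ onto the space of real $3\times n$ matrices. The action is free over the *regular set*, which is the complement of at most countably many flats $\{x: xu_k=\lambda_k\}$. The $u_k$ belong to a finite set of primitive vectors of $\mathbb Z^n$, and the $\lambda_k\in\mathbb R^3$ satisfy $\sum_k(1+|\lambda_k|)^{-1}<\infty$. Over the regular set,
$$
g=\tfrac14\operatorname{tr}(dx\,U\,dx^{\mathsf T})+\theta^{\mathsf T}U^{-1}\theta,
\qquad U(x)=A+\sum_k\frac{u_ku_k^{\mathsf T}}{|xu_k-\lambda_k|}>0. \tag{1}
$$
Here $A$ is a constant positive semidefinite matrix, the Taub–NUT term. The connection $\theta$ has curvature $\sum_k u_k\,\pi_k^*F$, where $\pi_k(x)=xu_k-\lambda_k$ and $F$ is the curvature of the Hopf connection on $\mathbb H\setminus0\to\mathbb R^3\setminus0$. By (1),
$$\mu_*\mathrm{vol}=(\pi/4)^n\det U\,dx. \tag{2}$$

Conversely, such data define a hypertoric manifold if the $u_k$ span $\mathbb R^n$, the flats are distinct, no $n+1$ of them meet, and the vectors of any $n$ that meet form a $\mathbb Z$-basis [DS, §2.3]. The term $A$ is added by a Taub–NUT deformation.

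The manifolds of *type $A_\infty$* [AKL, G] are those with $n=1$, $A=0$ and infinitely many centres $\lambda_k$.

We use the following notation.

- $V(p,r)$ is the volume of the ball $B(p,r)\subset M$.
- $d(a,b)$ is the distance between the orbits $\mu^{-1}(a)$ and $\mu^{-1}(b)$.
- $W(a,r)$ is the volume of the $r$-neighbourhood of $\mu^{-1}(a)$. It equals $V(p,r)$ when that orbit is a fixed point $p$.

Given $a$, put $\ell_k=|au_k-\lambda_k|$ and, with $0/0=0$,
$$
\tau_a(x)=\operatorname{tr}(xAx^{\mathsf T})+\sum_k\frac{|xu_k|^2}{|xu_k|+\ell_k}.
$$
We use this formula both for $3\times n$ matrices and for row vectors $\xi\in\mathbb R^n$. The function $\tau_a$ is convex, even and positive away from $0$, and
$$L\tau_a(x)\le\tau_a(Lx)\le L^2\tau_a(x)\qquad(L\ge1). \tag{3}$$
For $n=1$ it is $\tau_a(R)=AR^2+\sum_k R^2/(R+\ell_k)$, an increasing homeomorphism of $[0,\infty)$.

### 1.2 Previous results

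Hattori [H, Theorem 1.1] proved that every manifold of type $A_\infty$ satisfies
$$0<\liminf_{r\to\infty}\frac{V(p,r)}{r^2\tau_0^{-1}(r^2)}\le\limsup_{r\to\infty}\frac{V(p,r)}{r^2\tau_0^{-1}(r^2)}<\infty .$$
He deduced that the growth rates $r^\alpha$, for $3<\alpha<4$, and $r^4/\log r$ occur. He also found $\lim V/r^3$ for the Taub–NUT deformations. For a fixed point $p_0$ with $\mu(p_0)=0$, he proved $\operatorname{dist}(p_0,p)^2\ge\frac18\tau_0(\mu(p))$ and left the reverse inequality open [H, §4, (2)].

In higher dimensions and finite topological type, Bielawski [B] showed that volume growth detects the order of a Taub–NUT deformation. Min [M] and Rochon [R] obtained growth $r^{4n-1}$ for classes of deformations of order one. Rochon also obtained growth $r^{3n}$ for the maximal deformations of $\mathbb H^n$.

I know of no later sharpening of Hattori's estimate, and of no volume formula in infinite topological type for $n\ge2$.

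### 1.3 New results

**Theorem 1 (optimal constants).** *Let $n=1$.*

*(a) For every $a\in\mathbb R^3$ and every $r>0$,*
$$\frac{\pi^2}{2}\le\frac{W(a,r)}{r^2\tau_a^{-1}(r^2)}\le\frac{8\pi^2}{3}.$$
*Equality holds on the left only for flat $\mathbb R^4$ at its fixed point, and on the right only for flat $\mathbb R^3\times S^1$.*

*(b) For every $p\in M$,*
$$\frac{\pi^2}{2}\le\liminf_{r\to\infty}\frac{V(p,r)}{r^2\tau_0^{-1}(r^2)}\le\limsup_{r\to\infty}\frac{V(p,r)}{r^2\tau_0^{-1}(r^2)}\le\frac{8\pi^2}{3}.$$

*(c) There is a manifold of type $A_\infty$ for which the lower limit is $\pi^2/2$ and the upper limit is $8\pi^2/3$.*

**Theorem 2 (distances).** *In every dimension, and for all $a$ and $x$,*
$$\tfrac14\tau_a(x)\le d(a,a+x)^2\le16\,\tau_a(x).$$

In particular, Hattori's open inequality holds with the constant $16$.

Define the symmetric convex body
$$K_a(r)=\{\xi\in\mathbb R^n:\tau_a(\xi)\le r^2\}.$$
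Let $\nu_a(r)$ be the fraction of the flat torus $\mu^{-1}(a)$ covered by an intrinsic ball of radius $r$. For regular $a$, this torus is $T$ with the metric $U(a)^{-1}$. For each $a$ we have $\nu_a(r)=1$ when $r$ is large.

**Theorem 3 (all balls, all dimensions).** *There is an absolute constant $C$ such that, for every hypertoric $M^{4n}$, every $p\in M$ and every $r>0$, with $a=\mu(p)$,*
$$C^{-n}\le\frac{n!\,V(p,r)}{r^{2n}\,|K_a(r)|\,\nu_a(r)}\le C^n.$$

Write $f\asymp f_0$ if $f/f_0$ lies between two positive constants on $[1,\infty)$.

**Theorem 4 (all growth functions).** *For $f:[1,\infty)\to(0,\infty)$, the following are equivalent.*

1. *$V(p,\cdot)\asymp f$ for some hypertoric $M^{4n}$.*
2. *$V(p,\cdot)\asymp f$ for some hypertoric $M^{4n}$ with holonomy exactly $Sp(n)$.*
3. *$f\asymp f_0$ for some $f_0$ with $f_0/r^{3n}$ nondecreasing and $f_0/r^{4n}$ nonincreasing.*

*For $n=1$, the manifold can be chosen of type $A_\infty$ if and only if, in addition, $f/r^3\to\infty$ and $f/r^4\to0$.*

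The lower distance bound (4) below follows the idea of [H, Proposition 3.1], and averaging over rays comes from [H, §4]. Section 4 uses Aleksandrov's classical method of gradient images.

## 2. Proof of Theorem 2

The function $d$ is continuous. The non-free orbits form a locally finite union of submanifolds of codimension four. Hence, between regular points, $d$ is the infimum of the lengths of regular paths in the metric $\frac14\operatorname{tr}(dx\,U\,dx^{\mathsf T})$.

The series in this section converge locally uniformly in $(a,x)$. By continuity we may therefore assume that $a$ and $a+x$ are regular. Translate so that $a=0$.

**Lower bound.** The metric $|dy|^2/4|y|$ on $\mathbb R^3$ is that of $\mathbb H/S^1$. This is the cone over a sphere of radius $\frac12$, with radial coordinate $\sqrt{|y|}$. By the cosine rule, the squared distance from $y$ to $y'$ is
$$|y|+|y'|-\sqrt{(|y|+|y'|)^2-|y-y'|^2}.$$

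The squared length of a constant-speed path on $[0,1]$ equals its energy. By (1), the energy is the sum of an $A$-term and the energies of the images of the path under the maps $\pi_k$. Bounding each energy below by the corresponding squared distance gives
$$
d(0,x)^2\ge\tfrac14\operatorname{tr}(xAx^{\mathsf T})+\sum_k\Big(w_k-\sqrt{w_k^2-t_k^2}\Big), \tag{4}
$$
where $t_k=|xu_k|$ and $w_k=\ell_k+|xu_k-\lambda_k|\le2\ell_k+t_k$. The $k$-th term is at least $t_k^2/2w_k\ge t_k^2/4(t_k+\ell_k)$. This proves the lower bound.

**Upper bound.** Choose $O\in SO(3)$ at random with Haar measure, and put
$$\gamma(s)=sx+\beta(s)Ox,\qquad\beta(s)=\min(s,1-s),\qquad0\le s\le1.$$
Fix $k$ with $y=xu_k\ne0$. Then $Oy$ is uniformly distributed on a sphere. The path meets the $k$-th flat only if $Oy$ lies on the curve $s\mapsto(\lambda_k-sy)/\beta(s)$. Flats with $xu_k=0$ are never met. So $\gamma$ is almost surely regular.

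By Newton's shell theorem,
$$\mathbb E\,|\gamma(s)u_k-\lambda_k|^{-1}=1/m,\qquad m=\max(\beta|y|,\,|sy-\lambda_k|).$$
Since $s+\beta\le1$, we have $|y|+\ell_k\le(1+s)|y|+m\le2m/\beta$.

Also $\gamma'=(I\pm O)x$ and $\|I\pm O\|\le2$. The expected squared speed is therefore at most $2\tau_0(x)/\beta(s)$. Hence the expected length is at most
$$\sqrt{\tau_0(x)}\int_0^1\sqrt{2/\beta(s)}\,ds=4\sqrt{\tau_0(x)}.\qquad\blacksquare$$

## 3. Proof of Theorem 1

We write $U$ as an average of one-centre potentials. We then bound the volume above and below by quantities that are linear in this average.

### 3.1 Normalisation

Take $a=0$ and put $R_0=\tau_0^{-1}(r^2)$. Replace $U(x)$ by $R_0^2r^{-2}U(R_0x)$, and put $D(x)=d(0,R_0x)/r$. Then $D$ is the distance from $0$ in the metric $\frac14U|dx|^2$, and
$$U=\int U_\lambda\,dP(\lambda),\qquad U_\lambda(x)=\frac{1+|\lambda|}{|x-\lambda|},\qquad U_\infty=1.$$
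The measure $P$ on $\mathbb R^3\cup\{\infty\}$ has mass $R_0^2/\big(r^2(R_0+\ell_k)\big)$ at $\lambda_k/R_0$ and mass $AR_0^2/r^2$ at $\infty$. By the choice of $R_0$, it is a probability measure.

By (2), $W(0,r)=\pi^2r^2R_0\,v$, where
$$v=\frac1{4\pi}\int_{\{D<1\}}U\,dx .$$
We must prove $\frac12\le v\le\frac83$.

Write $\ell=|\lambda|$ and $x=t\omega$ with $|\omega|=1$. Let $\mathbb E$ denote the average over $\omega\in S^2$. We discard the countably many directions parallel to a nonzero centre. The triangle inequality and Newton's theorem give
$$
U(t\omega)\ge U_-(t):=\int\frac{1+\ell}{t+\ell}\,dP,\qquad
\mathbb E\,U(t\omega)=\bar U(t):=\int\frac{1+\ell}{\max(t,\ell)}\,dP\le1+\frac1t .
$$
Moreover $U_-(t)\le1/t$ for $t\le1$, and $U_-(t)\ge1/t$ for $t\ge1$.

### 3.2 The lower bound

Define $\rho_\omega$ by $\int_0^{\rho_\omega}\sqrt{U(t\omega)}\,dt=2$. Then $D(t\omega)<1$ for $t<\rho_\omega$. Since $Ut^2\ge\sqrt U$ for $t\ge1$,
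$$
v\ge\mathbb E\int_0^{\rho_\omega}Ut^2\,dt\ge2-\mathbb E\int_0^1\big(\sqrt U-Ut^2\big)_+dt .
$$

Put $m(t)=\frac12\sqrt t-t^2$. It is positive on $(0,t_0)$ and negative on $(t_0,1]$, where $t_0=2^{-2/3}>\frac12$. By the arithmetic–geometric mean inequality,
$$\sqrt U-Ut^2\le\frac1{2\sqrt t}+mU.$$
For $t\le t_0$ the right side is nonnegative. For $t_0\le t\le1$ it is at most $\frac1{2\sqrt t}+mU_-$, and this quantity is at least $t^{-1/2}-t\ge0$. In both ranges we have therefore bounded the positive part. Averaging gives
$$
v\ge1-\int J(\ell)\,dP,\qquad
J(\ell)=(1+\ell)\left[\int_0^{t_0}\frac{m\,dt}{\max(t,\ell)}+\int_{t_0}^1\frac{m\,dt}{t+\ell}\right].
$$

We have $J(0)=\frac12$. For $t_0\le\ell\le\infty$, the identity $\int_0^{t_0}m\,dt=\frac1{12}$ gives $J\le(1+1/\ell)/12<\frac14$.

For $0<\ell<t_0$, use $|m|\le t^2/2$ on $[t_0,1]$ to get
$$
\begin{aligned}
\frac{J(\ell)}{1+\ell}&=\frac12-\int_0^\ell m\Big(\frac1t-\frac1\ell\Big)dt+\int_{t_0}^1\frac{|m|\,\ell}{t(t+\ell)}\,dt\\
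&\le\frac12-\frac23\sqrt\ell+\frac{\ell^2}6+\frac\ell4
\;<\;\frac12-\frac{\sqrt\ell}4\;\le\;\frac1{2(1+\ell)}.
\end{aligned}
$$
Thus $J(\ell)<\frac12$ for all $\ell>0$. Hence $v\ge\frac12$, and equality forces $P=\delta_0$.

### 3.3 The upper bound

For finite $\lambda$, put
$$s=|x-\lambda|,\qquad w=s+\ell,\qquad\eta=w-\sqrt{w^2-t^2},\qquad H_\lambda=(1+\ell)\eta .$$
Put also $H_\infty=t^2/4$. By (4), $D^2\ge H:=\int H_\lambda\,dP$. For $t\ge2$,
$$H_\lambda\ge\frac{(1+\ell)t^2}{2(2\ell+t)}\ge1.$$
Hence $R_\omega=\sup\{t:D(t\omega)<1\}$ satisfies $R_\omega\le2$ and $H(R_\omega\omega)\le1$.

Define
$$\Gamma_\lambda(R,\omega)=\int_0^RU_\lambda(t\omega)\,t^2\,dt+2R\big(1-H_\lambda(R\omega)\big).$$
Then
$$v\le\mathbb E\int_0^{R_\omega}Ut^2\,dt\le\mathbb E\int\Gamma_\lambda(R_\omega,\omega)\,dP .$$
The next lemma gives $v\le\frac83$, with equality only if $P=\delta_\infty$. This completes the proof of (a).

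**Lemma 5.** *For every $\lambda$ we have $\mathbb E\sup_{0\le R\le2}\Gamma_\lambda(R,\omega)\le\frac83$. The inequality is strict unless $\lambda=\infty$.*

*Proof.* We have $\Gamma_\infty=2R-R^3/6\le\frac83$ and $\Gamma_0=2R-\frac32R^2\le\frac23$.

Now let $0<\ell<\infty$, and let primes denote derivatives along a ray. We have $\eta^2-2w\eta+t^2=0$ and $2tss'=t^2+w(s-\ell)$. Differentiating the first identity gives
$$2st(w-\eta)\eta'=2st^2-\eta\big(t^2+w(s-\ell)\big)=(w-\eta)\big(t^2+\eta(s-\ell)\big).$$
So $2t\eta'=\big(t^2+\eta(s-\ell)\big)/s$, and therefore
$$\Gamma_\lambda'=2-(1+\ell)\,\eta\,(3-\ell/s). \tag{5}$$

Put $q=\ell/(1+\ell)$, $\sigma=s/\ell$, and
$$\chi_0(\sigma)=\frac{3\sigma-1}{\sigma(1+\sigma)},\qquad\chi=\min(\chi_0,2\chi_0).$$
Since $t^2/2w\le\eta\le t^2/w$, identity (5) gives $\Gamma_\lambda'\le2-t^2\chi(\sigma)/2q$.

For any $b>0$, the maximum of $2R-bR^3/6q$ over $R\ge0$ is $\frac83\sqrt{q/b}$. Hence
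$$
\mathbb E\sup_{R\le2}\Gamma_\lambda\le\frac83\sqrt{\frac qb}+\frac1{8\pi q}\int_{|x|\le2}\big(b-\chi(\sigma)\big)_+\,dx. \tag{6}
$$

*Case $\ell\le1.85$.* The function $\chi_0$ increases on $(0,1]$, decreases on $[1,\infty)$, and equals $\frac56$ at $\frac35$ and at $2$. Take $b=\chi_0(1+2/\ell)\le\frac56$. Then $q/b=(\ell+2)/(\ell+3)$.

On $\{|x|\le2\}$ we have $\sigma\le1+2/\ell$, so the integrand in (6) vanishes unless $\sigma<\frac35$. From $-\sigma^2\chi_0=4-3\sigma-\frac4{1+\sigma}$ we compute
$$\int_0^{3/5}\sigma^2\Big(\frac56-\chi\Big)d\sigma=\frac{463}{150}-4\log\frac{32}{15}<0.056.$$
Using polar coordinates about $\lambda$, the right side of (6) is thus at most
$$\frac83\sqrt{\frac{\ell+2}{\ell+3}}+0.028\,\ell^2(1+\ell).$$
This increases with $\ell$. At $\ell=1.85$ it is less than $2.376+0.274<\frac83$.

*Case $\ell\ge1.85$.* Take $b=1$ and put $y=1-\sigma$. On $[0,1]$ we have $\frac1{2-y}\le\frac{1+y}2$ and $3y-2\le y^3$. Therefore, for all $y<1$,
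$$0\le\sigma(1-\chi)=\frac{y^2+(3y-2)_+}{2-y}\le\frac{y^2+3y_+^3}{2}.$$
The fraction of the sphere $\{|x-\lambda|=s\}$ that lies in $\{|x|\le2\}$ is at most $(4-z^2)_+/4\ell s$, where $z=\ell-s=\ell y$. So the last term of (6) is at most
$$\frac1{8q}\int_{-2}^2\Big(\frac{z^2}{2\ell^2}+\frac{3z_+^3}{2\ell^3}\Big)(4-z^2)\,dz=\frac{(1+\ell)(8\ell+15)}{15\ell^4}.$$
On the other hand,
$$1-\sqrt q=\frac1{1+\ell+\sqrt{\ell(1+\ell)}}\ge\frac2{4\ell+3}.$$
It therefore suffices to show that
$$(1+\ell)(8\ell+15)(4\ell+3)<80\ell^4 .$$
At $\ell=1.85$ the left side is less than $884$ and the right side exceeds $937$. The left side divided by $\ell^4$ is decreasing, so the inequality holds for all larger $\ell$. $\blacksquare$

### 3.4 Asymptotics and optimality

Given $p$, there is a constant $c$ with $W(0,r-c)\le V(p,r)\le W(0,r+c)$ for $r>c$. By (3), replacing $r$ by $r\pm c$ changes $r^2\tau_0^{-1}(r^2)$ by a factor tending to $1$. So the ratio in (b) has the same upper and lower limits as $\pi^2v$. This proves (b).

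**Lemma 6.** *If $P\to\delta_0$ weakly, then $v\to\frac12$. If $P\to\delta_\infty$ weakly, then $v\to\frac83$.*

*Proof.* Let $P\to\delta_0$. Since $\eta$ decreases in $w$ and $w\le2\ell+t$,
$$D(t\omega)^2\ge\int(1+\ell)\big(\sqrt{t+\ell}-\sqrt\ell\big)^2dP.$$
The right side increases with $t$ and converges to $t$. So for each $\varepsilon>0$, eventually
$$v\le\int_0^{1+\varepsilon}\bar Ut^2\,dt\longrightarrow\tfrac12(1+\varepsilon)^2.$$

Let $P\to\delta_\infty$. Then $U_-$ and $\bar U$ tend to $1$ pointwise, and
$$\mathbb E|\sqrt U-1|\le\sqrt{\bar U}-\sqrt{U_-}+|\sqrt{U_-}-1|.$$
By dominated convergence,
$$\mathbb E(2-\rho_\omega)_+\le\mathbb E\int_0^2|\sqrt U-1|\,dt\longrightarrow0.$$
Hence $v\ge\frac13U_-(2)\,\mathbb E\min(\rho_\omega,2)^3\to\frac83$.

In both cases the opposite inequality is part (a). $\blacksquare$

To prove (c), let $N_j=2^{2^j}$ and place $N_j$ distinct centres on the sphere of radius $N_j^2$. Since $\sum1/N_j<\infty$, this defines a manifold of type $A_\infty$.

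The $P$-mass of the $i$-th group of centres is proportional to $N_i/(R_0+N_i^2)$. Take $R_0=jN_j^2$ or $R_0=N_j^2/j$. The $j$-th of these numbers is then at least $1/\big((j+1)N_j\big)$, while the others sum to $O(jN_j^{-3/2})$. So $P\to\delta_0$ along the first sequence and $P\to\delta_\infty$ along the second. Lemma 6 gives (c). $\blacksquare$

**Example.** Suppose $A=0$ and $|\lambda_k|=e^{\alpha k}$ for $k\ge1$, with arbitrary directions. Then $\tau_0(R)\sim\alpha^{-1}R\log R$ and $P\to\delta_0$. Hence
$$V(p,r)\sim\frac{\pi^2\alpha}{4}\,\frac{r^4}{\log r}.$$
This turns the order of growth found in [H, Proposition 6.2] into an asymptotic formula.

## 4. Proof of Theorem 3

Take $a=0$ and write $\tau=\tau_0$ and $K=K_0(r)$. By (3),
$$LK_0(r)\subset K_0(Lr)\subset L^2K_0(r)\qquad(L\ge1). \tag{7}$$
If $x$ has rows $\xi,\xi',\xi''$, in any orthonormal frame of $\mathbb R^3$, then
$$\max\big(\tau(\xi),\tau(\xi'),\tau(\xi'')\big)\le\tau(x)\le\tau(\xi)+\tau(\xi')+\tau(\xi''). \tag{8}$$
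Let $K^\circ$ be the polar body of $K$.

**Proposition 7.** *Put $Q=r^{2n}|K|^2|K^\circ|$. Then*
$$W(0,17r)\ge(\pi/16)^nQ\qquad\text{and}\qquad W(0,r/2)\le(4\pi)^nQ.$$

*Proof of the first inequality.* Fix $\xi',\xi''\in K$ with $\xi'u_k\ne0$ for all $k$. This excludes only a null set. The function $\phi(\xi)=\tau(x)$ is then convex and $C^2$.

For $\psi(t)=t^2/(t+\ell)$, both $\psi''$ and $\psi'/t$ lie in $[0,2/(t+\ell)]$. Since $|xu_k-\lambda_k|\le|xu_k|+\ell_k$, it follows that
$$0\le\operatorname{Hess}\phi\le2U.$$

By (3) and (8), $\phi(0)\le2r^2$, while $\phi\ge4r^2$ on $\partial(4K)$. If $\zeta$ is an interior point of $\frac12r^2K^\circ$, then $\phi-\langle\zeta,\cdot\rangle$ attains its minimum over $4K$ in the interior. So $\nabla\phi(4K)$ contains all such $\zeta$. The area formula gives
$$\int_{4K}\det U\,d\xi\ge2^{-n}(r^2/2)^n|K^\circ|.$$
On $4K\times K\times K$ we have $\tau\le18r^2$, so $d(0,x)<17r$ by Theorem 2. Integrate over $\xi',\xi''$ and use (2).

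*Proof of the second inequality.* By Theorem 2, $\{d(0,\cdot)<r/2\}$ is contained in $\Omega=\{x:\tau(x)\le r^2\}$. For $\omega\in S^2$, let $\vartheta_k$ be the angle between $\omega$ and $xu_k-\lambda_k$, and put
$$U^\omega=A+\sum_k\sin^2\vartheta_k\,\frac{u_ku_k^{\mathsf T}}{|xu_k-\lambda_k|}.$$

Write $A$ as a sum of positive semidefinite matrices of rank one. The Cauchy–Binet formula expands $\det U$ as a sum of nonnegative terms. In $\det U^\omega$, each term is multiplied by at most $n$ factors $\sin^2\vartheta_k$. We have
$$\mathbb E_\omega\log\sin^2\vartheta_k=2\log2-2>-\log2.$$
Jensen's inequality, applied to each term, gives
$$\det U\le2^n\,\mathbb E_\omega\det U^\omega. \tag{9}$$

Fix $\omega$ and take it as the first vector of the frame. For almost every $(\xi',\xi'')$, all $\sin\vartheta_k$ are nonzero for every $\xi$. On such a slice define
$$G(\xi)=A\xi^{\mathsf T}+\sum_k\Big\langle\omega,\ \frac{xu_k-\lambda_k}{|xu_k-\lambda_k|}+\frac{\lambda_k}{|\lambda_k|}\Big\rangle u_k,$$
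omitting $\lambda_k/|\lambda_k|$ when $\lambda_k=0$. With $t_k=|xu_k|$, the $k$-th coefficient has absolute value at most
$$\min(2,\,2t_k/\ell_k)\le4t_k/(t_k+\ell_k).$$
The series and its derivative converge locally uniformly, and $DG=U^\omega>0$. Hence $G$ is injective.

For $t,z\ge0$, considering the cases $z\le t$ and $t\le z$ gives
$$\frac{tz}{t+\ell}\le\frac{t^2}{t+\ell}+\frac{z^2}{z+\ell}.$$
So for $x\in\Omega$ and $\zeta\in K$,
$$\langle G(\xi),\zeta\rangle\le4\big(\tau(x)+\tau(\zeta)\big)\le8r^2.$$
Thus $G$ maps the slice of $\Omega$ injectively into $8r^2K^\circ$. By (8), the slice is empty unless $\xi',\xi''\in K$. Therefore $\int_\Omega\det U^\omega\,dx\le8^nQ$. Now apply (9) and (2). $\blacksquare$

The Blaschke–Santaló inequality and the Bourgain–Milman theorem [BM] state that, for an absolute constant $c>0$, every symmetric convex body satisfies
$$c^n\le n!\,|K||K^\circ|\le(2\pi)^n.$$
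Together with Proposition 7 and (7), this gives an absolute constant $C_1$ such that
$$C_1^{-n}\le\frac{n!\,W(a,r)}{r^{2n}|K_a(r)|}\le C_1^n. \tag{10}$$

To pass from neighbourhoods of orbits to balls, we show that orbits are undistorted.

**Lemma 8.** *For $p\in M$ and $h\in T$, the intrinsic distance from $p$ to $hp$ in their orbit is at most $\frac\pi2\operatorname{dist}(p,hp)$.*

*Proof.* First let $a=\mu(p)$ be regular. Let $c:[0,1]\to M$ be a constant-speed path of length $L$ from $p$ to $hp$, lying over the regular set. The flats are locally finite and have codimension three, so the loop $\mu\circ c$ bounds a singular disc $\Sigma$ in the regular set.

Write $\theta(\dot c)=U\zeta$ and $y_k=\pi_k\circ\mu\circ c$. The Euclidean metric of $\mathbb H$ is $|dy|^2/4|y|+|y|\theta_0^2$, where $\theta_0$ is the Hopf connection. Lift $y_k$ to a path $z_k$ in $\mathbb H$ with $\theta_0(\dot z_k)=\langle u_k,\zeta\rangle/|y_k|$. By (1),
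$$L^2=\int_0^1\zeta^{\mathsf T}A\zeta+\sum_k\int_0^1|\dot z_k|^2.$$

By Stokes' theorem, $z_k(1)=z_k(0)e^{i\phi_k}$, where $\phi_k=\int_0^1\theta_0(\dot z_k)-\int_\Sigma\pi_k^*F$. These numbers are absolutely summable. Stokes' theorem for $\theta$ gives
$$h=\exp X,\qquad X=A\bar\zeta+\sum_k\phi_ku_k,\qquad\bar\zeta=\int_0^1\zeta .$$
After changing finitely many $\phi_k$ by multiples of $2\pi$, we may assume $|\phi_k|\le\pi$. Then $\ell_k\phi_k^2\le\frac{\pi^2}4|z_k(1)-z_k(0)|^2$, so
$$\bar\zeta^{\mathsf T}A\bar\zeta+\sum_k\ell_k\phi_k^2\le\frac{\pi^2}4L^2. \tag{11}$$
By Cauchy–Schwarz, $\langle X,\xi\rangle^2\le\frac{\pi^2}4L^2\langle U(a)\xi,\xi\rangle$ for all $\xi$. Hence $X^{\mathsf T}U(a)^{-1}X\le\frac{\pi^2}4L^2$, and the path $s\mapsto\exp(sX)p$ has length at most $\pi L/2$. Now take the infimum over $c$.

For general $p$, take points $p_j\to p$ over the regular set, and paths from $p_j$ to $hp_j$ with lengths tending to $\operatorname{dist}(p,hp)$. The resulting vectors $X_j$ are bounded. Indeed, the boundedly many terms with $\ell_k\le1$ have $|\phi_k|\le\pi$, and the other terms are controlled by (11) and Cauchy–Schwarz. A subsequential limit of the $X_j$ gives the required path. $\blacksquare$

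With Haar probability measure on $T$,
$$V(p,r)=\int_M\operatorname{Haar}\{h:hy\in B(p,r)\}\,d\mathrm{vol}(y).$$
The integrand is $T$-invariant and vanishes outside the $r$-neighbourhood of $Tp$. To estimate it inside that neighbourhood, we may assume $y\in B(p,r)$.

If $hy\in B(p,r)$, then $\operatorname{dist}(p,hp)<2r$. Conversely, if $\operatorname{dist}(p,hp)<r$, then $hy\in B(p,2r)$. With Lemma 8 we obtain
$$V(p,r)\le W(a,r)\,\nu_a(\pi r),\qquad V(p,2r)\ge W(a,r)\,\nu_a(r).$$
The Bishop–Gromov inequality gives $\nu_a(\pi r)\le\pi^n\nu_a(r)$ and $V(p,2r)\le16^nV(p,r)$. Theorem 3 now follows from (10). $\blacksquare$

## 5. Proof of Theorem 4

Clearly 2 implies 1. If 1 holds, Theorem 3 and (7) give 3, with $f_0=r^{2n}|K_a(r)|$. So assume 3, and normalise $f_0(1)=1$.

**Choosing the centres.** Put $R(r)=f_0(r)^{1/n}/r^2$. Then $R/r$ is nondecreasing and $R/r^2$ is nonincreasing, so $R$ is a homeomorphism of $[1,\infty)$. Define $\varphi(R(r))=r^2/R(r)$, and put $\varphi(R)=R$ on $[0,1]$.

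The function $\varphi$ is nondecreasing and $\varphi(R)/R$ is nonincreasing. Hence $\varphi(S)\le\varphi(R)(1+S/R)$ for all $R,S>0$. Its least concave majorant $\psi$ therefore satisfies $\varphi\le\psi\le2\varphi$, and $\psi(R)=R$ on $[0,1]$.

The function $N(t)=\psi(t)-t\psi'_+(t)$ is nondecreasing and right-continuous, and it vanishes on $[0,1)$. With $\alpha=\lim_{R\to\infty}\psi(R)/R$,
$$\psi(R)=\alpha R+R\int_R^\infty N(t)\,t^{-2}\,dt.$$
Choose distinct points $\lambda_k\in\mathbb R^3$ with $\#\{k:|\lambda_k|\le t\}=1+\lfloor N(t)\rfloor$ for all $t\ge0$. One of them is the origin, and
$$\psi(R)\le\alpha R+\sum_k\min(1,R/|\lambda_k|)\le\psi(R)+1.$$
So the summability condition holds. Moreover, the function
$$\tilde\tau(R)=\alpha R^2+\sum_k\frac{R^2}{R+|\lambda_k|}$$
satisfies $\tilde\tau(R)\ge R$ and $\tilde\tau(R(r))\asymp r^2$.

**The manifold.** Choose $\lambda_*\in\mathbb R^3$ that is not a sum of $n$ of the $\lambda_k$, with repetitions allowed. Take $A=\alpha I$ and the flats
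$$xe_i=\lambda_k\quad(\text{all }i,k),\qquad x(e_1+\dots+e_n)=\lambda_*.$$
These data satisfy the conditions in §1.1, so they define a hypertoric manifold $M$. We have
$$\max_i\tilde\tau(|\xi_i|)\le\tau_0(\xi)\le2n\max_i\tilde\tau(|\xi_i|).$$
By (3), $|K_0(r)|\asymp R(r)^n$. Theorem 3 gives $V(p,r)\asymp r^{2n}R(r)^n=f_0(r)$.

**Holonomy.** The regular set is simply connected, so every loop in $M$ is homotopic to a loop in an orbit. Such a loop contracts to a fixed point. Hence $M$ is simply connected. It is not Euclidean space, because $T$ has at least two isolated fixed points.

Any $n$ of the vectors $e_1,\dots,e_n,\sum e_i$ occur as the vectors of the flats through some fixed point. The tangent space there is a sum of $n$ inequivalent quaternionic lines, and each of those vectors rotates exactly one line [B, §4].

Suppose the de Rham decomposition gave a nontrivial product $M_1\times M_2$. The tangent bundles of the factors are quaternionic and $T$-invariant. At a fixed point, each is therefore a sum of the lines above. So each of our $n+1$ vectors acts trivially on one factor.

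The subalgebras acting trivially on $M_1$ and on $M_2$ are then spanned by complementary nonempty subsets of $\{e_1,\dots,e_n\}$. Neither contains $\sum e_i$, which is a contradiction.

Thus $M$ is irreducible, nonflat and hyperkähler. By Berger's classification, its holonomy is $Sp(n)$.

**Type $A_\infty$.** Let $n=1$. If $f/r^3\to\infty$, then $\varphi(R)/R\to0$, so $\alpha=0$. If also $f/r^4\to0$, then $\varphi$ is unbounded, so there are infinitely many centres. Conversely, both limits hold for every manifold of type $A_\infty$ by [H, Corollary 5.9]. $\blacksquare$
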